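# A short proof that negative braided Cherednik algebras are cocycle twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bazlov, Berenstein, Jones-Healey and McGaw proved that, for even $m$, the negative braided Cherednik algebra of $\mu(G(m,p,n))$ is a cocycle twist of the rational Cherednik algebra of $G(m,p,n)$. We give a short, self-contained proof. The isomorphism already exists before the Cherednik relations are imposed, because the two sides are then the same algebra of operators on a free algebra. The proof uses no group presentation, no braid relations and no Poincaré–Birkhoff–Witt (PBW) theorem.

## 1. Introduction

Let $G=G(m,p,n)$ with $m$ even, and let $W=\mu(G)$ be its mystic partner. The rational Cherednik algebra of $G$ is due to Etingof and Ginzburg [6]. The negative braided Cherednik algebra of $W$ is due to Bazlov and Berenstein [2]. The groups $W$ also arose independently in [8].

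**Previous results.** Bazlov, Berenstein, Jones-Healey and McGaw [1, Theorem 5.2] proved that the braided algebra is a cocycle twist of the rational one. Theirs is the only proof I know of. It has five parts:

1. a presentation of $W$, deduced from a presentation of the Tits group (§2.3 of [1]);
2. a verification of these group relations, including the braid relations, for the twisted product (§§5.3–5.4);
3. an induction computing the images of the non-adjacent mystic reflections (§5.6);
4. a verification of the relations involving the variables $x_i,y_i$ (§§5.5–5.8);
5. a proof of bijectivity, using special bases of $\mathbb CW$ and the PBW theorem of [6] (§§5.4, 5.9).

The sequel by Bazlov and Jones-Healey [4] takes this theorem as input. Among other things, it shows that the isomorphism intertwines the $W$-action on a noncommutative coinvariant algebra with a twisted $G$-action.

**What is new.** We prove the full theorem, with the same cocycle and the same isomorphism. Only a version of part 4 remains. Parts 1, 2, 3 and 5 are replaced by a comparison of two faithful representations, and faithfulness comes from a Vandermonde determinant.

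The comparison gives a statement that involves no Cherednik relations (Proposition 4). If $F$ is the free algebra on the $x_i$ and $y_i$, then
$$F\rtimes W\;\cong\;(F\rtimes G)_\star ,$$
where $\star$ denotes the twist. The theorem follows by taking a quotient.

**Credit for the tools.** The idea of comparing $G$ and $W$ through their actions on one space with two products goes back to Bazlov and Berenstein [3]. We reverse the order of reasoning in [4], using an intertwining property to construct the isomorphism. Twisted modules appear in Giaquinto and Zhang [7]. Lemma 1 consists of standard facts about twists (see [5] for background), and Lemma 2 is a form of the Dedekind–Artin independence lemma. Both are proved below. The proof of the theorem relies on no cited result.

## 2. The theorem

### The groups

Let $n\ge2$, let $m$ be even, and let $p$ divide $m$. Write $C_k\subset\mathbb C^\times$ for the group of $k$-th roots of unity. Let $V$ be a complex vector space with basis $x_1,\dots,x_n$, and let $y_1,\dots,y_n$ be the dual basis. The group $\mathrm{GL}(V)$ acts on $U=V\oplus V^*$. For a monomial matrix $g$,
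$$g(x_k)=\lambda x_l\quad\Longrightarrow\quad g(y_k)=\lambda^{-1}y_l. \tag{1}$$

Among the monomial matrices whose nonzero entries lie in $C_m$:

- $G=G(m,p,n)$ consists of those for which the product of the nonzero entries lies in $C_{m/p}$;
- $W=\mu(G)$ consists of those whose determinant lies in $C_{m/p}$.

The two groups have the same subgroup $D$ of diagonal matrices, called $T(m,p,n)$ in [1]. Let $t_i^{(\zeta)}$ be the diagonal matrix that multiplies $x_i$ by $\zeta$ and fixes the other $x_k$. For $i\ne j$ and $\epsilon\in C_m$, define $s_{ij}^{(\epsilon)}\in G$ and $\sigma_{ij}^{(\epsilon)}\in W$ by
$$s_{ij}^{(\epsilon)}:\ x_i\mapsto\epsilon^{-1}x_j,\quad x_j\mapsto\epsilon x_i,
\qquad\qquad
\sigma_{ij}^{(\epsilon)}:\ x_i\mapsto\epsilon^{-1}x_j,\quad x_j\mapsto-\epsilon x_i,$$
with the other $x_k$ fixed. Then
$$s_{ij}^{(\epsilon)}=s_{ji}^{(1/\epsilon)},\qquad \sigma_{ij}^{(\epsilon)}=\sigma_{ji}^{(-1/\epsilon)}. \tag{2}$$

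Both groups map to the symmetric group with kernel $D$, and $s_{ij}^{(\epsilon)}$, $\sigma_{ij}^{(\epsilon)}$ map to the transposition $(i\,j)$. Hence $G$ is generated by $D$ and the $s_{ij}^{(\epsilon)}$ with $i<j$. Likewise $W$ is generated by $D$ and the $\sigma_{ij}^{(\epsilon)}$ with $i<j$.

### The algebras

Let $F=\mathbb C\langle x_1,\dots,x_n,y_1,\dots,y_n\rangle$ be the tensor algebra of $U$. For a finite group $K\subset\mathrm{GL}(U)$, the algebra $F\rtimes K$ is the space $F\otimes\mathbb CK$ with product $(fg)(f'g')=f\,g(f')\,gg'$.

Below, $\epsilon$ runs over $C_m$ and $\zeta$ over $C_{m/p}\setminus\{1\}$. Fix complex parameters $c=(c_1,(c_\zeta))$. The **rational Cherednik algebra** $H_c$ is the quotient of $F\rtimes G$ by the ideal generated by the following elements, for all $i\ne j$:
$$x_ix_j-x_jx_i,\qquad y_iy_j-y_jy_i, \tag{R1}$$
$$y_ix_j-x_jy_i-c_1\sum_\epsilon\epsilon\,s_{ij}^{(\epsilon)}, \tag{R2}$$
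$$y_ix_i-x_iy_i-1+c_1\sum_{k\ne i}\sum_\epsilon s_{ik}^{(\epsilon)}+\sum_\zeta c_\zeta t_i^{(\zeta)}. \tag{R3}$$

For parameters $\underline c$, the **negative braided Cherednik algebra** $\underline H_{\underline c}$ is the quotient of $F\rtimes W$ by the ideal generated by the following elements, for all $i\ne j$:
$$x_ix_j+x_jx_i,\qquad y_iy_j+y_jy_i, \tag{B1}$$
$$y_ix_j+x_jy_i-\underline c_1\sum_\epsilon\epsilon\,\sigma_{ij}^{(\epsilon)}, \tag{B2}$$
$$y_ix_i-x_iy_i-1-\underline c_1\sum_{k\ne i}\sum_\epsilon\sigma_{ik}^{(\epsilon)}-\sum_\zeta\underline c_\zeta t_i^{(\zeta)}. \tag{B3}$$

These are the conventions of [1, Definitions 3.3 and 3.4].

### The twist

Put $\gamma_i=t_i^{(-1)}$ and $T=\langle\gamma_1,\dots,\gamma_n\rangle$. An action of $T$ is the same as a $(\mathbb Z/2)^n$-grading: $v$ has degree $\alpha$ if $\gamma_i(v)=(-1)^{\alpha_i}v$ for all $i$. The words *graded* and *homogeneous* always refer to this grading. Let $e_1,\dots,e_n$ be the standard basis of $(\mathbb Z/2)^n$.

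The cocycle of [1] is
$$\mathcal F=\prod_{i>j}\tfrac12\,(1\otimes1+\gamma_i\otimes1+1\otimes\gamma_j-\gamma_i\otimes\gamma_j).$$
The **twist** $B_\star$ of a graded algebra $B$ is obtained by precomposing its multiplication with $\mathcal F^{-1}$. If $a,b$ have degrees $\alpha,\beta$, the $(i,j)$ factor of $\mathcal F$ multiplies $a\otimes b$ by $(-1)^{\alpha_i\beta_j}$. The twisted product is therefore
$$a\star b=\chi(\alpha,\beta)\,ab,\qquad \chi(\alpha,\beta)=(-1)^{\sum_{i>j}\alpha_i\beta_j}. \tag{3}$$
It is associative, with the same unit, because $\chi$ is a bicharacter.

Conjugation by $\gamma_k$ fixes $D$ pointwise. It sends $s_{ij}^{(\epsilon)}$ to $s_{ij}^{(-\epsilon)}$ if $k\in\{i,j\}$, and fixes it otherwise. Since $-1\in C_m$, the group $T$ normalises $G$. So $T$ acts on $F\rtimes G$ by the automorphisms $fg\mapsto\gamma(f)\,\gamma g\gamma^{-1}$. The elements of $D$ have degree $0$, and
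$$\deg x_k=\deg y_k=e_k,\qquad
\deg\big(s_{ij}^{(\epsilon)}+s_{ij}^{(-\epsilon)}\big)=0,\qquad
\deg\big(s_{ij}^{(\epsilon)}-s_{ij}^{(-\epsilon)}\big)=e_i+e_j. \tag{4}$$
Pairing $\epsilon$ with $-\epsilon$ shows that (R1) and (R2) have degree $e_i+e_j$, while (R3) has degree $0$. Thus the action descends to $H_c$. This is the action used in [1].

> **Theorem** ([1, Theorem 5.2]). Let $\underline c=-c$. There is an algebra isomorphism
> $$\phi:\underline H_{\underline c}\longrightarrow(H_c)_\star$$
> such that $\phi(x_k)=x_k$, $\phi(y_k)=y_k$, $\phi(t)=t$ for $t\in D$, and $\phi(\sigma_{ij}^{(\epsilon)})=s_{ij}^{(-\epsilon)}$ for $i<j$.

In [1] the map is specified by the case $j=i+1$, $\epsilon=1$ of the last formula. The standing assumption there, that $p$ is odd when $n=2$, is not needed for the algebras defined above.

## 3. Proof

**Lemma 1.** *Let $B$ be a graded algebra.*

*(a) A graded subspace generates the same subalgebra, and the same two-sided ideal, in $B$ and in $B_\star$.*

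*(b) If $M$ is a faithful graded $B$-module, then $b\bullet v=\chi(\deg b,\deg v)\,bv$ makes $M$ a faithful $B_\star$-module.*

*Proof.* (a) The subalgebra and the ideal are spanned by products of homogeneous elements. Twisting changes each such product only by a sign.

(b) The formula defines an action because $\chi$ is a bicharacter. Suppose that $b=\sum_\alpha b_\alpha$, with $\deg b_\alpha=\alpha$, acts as zero. For homogeneous $v$, the terms of $b\bullet v=\sum_\alpha\pm b_\alpha v$ lie in distinct degrees, so they all vanish. Hence $b_\alpha M=0$, and $b_\alpha=0$ for every $\alpha$. ∎

**Lemma 2.** *For every finite group $K\subset\mathrm{GL}(U)$, the natural action $(fg)\cdot h=f\,g(h)$ of $F\rtimes K$ on $F$ is faithful.*

*Proof.* A complex vector space is not a finite union of proper subspaces. So we can choose $u\in U$ such that the vectors $g(u)$, $g\in K$, are distinct, and then $\xi\in U^*$ such that the numbers $\lambda_g=\xi(g(u))$ are distinct.

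Suppose that $\sum_gf_g\,g$ acts as zero. Applying it to $u^r$ gives $\sum_gf_g\otimes g(u)^{\otimes r}=0$ in $F\otimes U^{\otimes r}\subseteq F$. Applying $\xi$ to each of the last $r$ factors gives $\sum_g\lambda_g^rf_g=0$ for all $r\ge0$. By the Vandermonde determinant, every $f_g$ is zero. ∎

Put $A=F\rtimes G$. To each of our generators $w$ of $W$, attach an element $\hat w\in G$:
$$\hat w=t\ \text{ if } w=t\in D,\qquad\qquad \hat w=s_{ij}^{(-\epsilon)}\ \text{ if } w=\sigma_{ij}^{(\epsilon)}\text{ with }i<j.$$

**Lemma 3.** *In $A_\star$ we have $\hat w\star u=w(u)\star\hat w$ for every such generator $w$ and every $u\in U$.*

*Proof.* Elements of $D$ have degree $0$, so for them this is a relation of $A$. Now let $w=\sigma_{ij}^{(\epsilon)}$ with $i<j$. Put $s=s_{ij}^{(\epsilon)}$ and $\bar s=s_{ij}^{(-\epsilon)}=\hat w$. By (4), the homogeneous components of $\bar s$ are $\frac12(\bar s+s)$ and $\frac12(\bar s-s)$, of degrees $0$ and $e_i+e_j$. Changing the sign of the second component turns $\bar s$ into $s$. So (3) gives, for any $v\in U$ of degree $e_k$,
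$$\bar s\star v=\begin{cases}s\,v&\text{if } i\le k<j,\\ \bar s\,v&\text{otherwise,}\end{cases}
\qquad\qquad
v\star\bar s=\begin{cases}v\,s&\text{if } i<k\le j,\\ v\,\bar s&\text{otherwise.}\end{cases}$$
The transposition $(i\,j)$ carries the range $i\le k<j$ onto the range $i<k\le j$.

We may assume that $u$ is $x_k$ or $y_k$. Put $g=s$ if $i\le k<j$, and $g=\bar s$ otherwise. Then $g(u)=w(u)$, by the definitions of these matrices and (1). Therefore
$$\bar s\star u=g\,u=w(u)\,g=w(u)\star\bar s. \qquad∎$$

**Proposition 4.** *There is an algebra isomorphism $\Phi:F\rtimes W\to A_\star$ that fixes $U$ pointwise and sends each generator $w$ to $\hat w$.*

*Proof.* The natural action of $A$ on $F$ is $T$-equivariant, so $F$ is a graded $A$-module. By Lemmas 2 and 1(b), $A_\star$ acts faithfully on $F$ by $\bullet$. The linear map
$$\iota:F\to F,\qquad \iota(u_1\cdots u_r)=(u_1\star\cdots\star u_r)\bullet1\qquad(u_1,\dots,u_r\in U),$$
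multiplies each word in the $x_k,y_k$ by a sign, so it is bijective. Hence
$$\rho(a)f=\iota^{-1}\big(a\bullet\iota(f)\big)$$
defines an embedding of algebras $\rho:A_\star\to\operatorname{End}_{\mathbb C}(F)$. By Lemma 2, we may also regard $F\rtimes W$ as a subalgebra of $\operatorname{End}_{\mathbb C}(F)$.

For $u\in U$, the definition of $\iota$ shows that $\rho(u)$ is left multiplication by $u$. For a generator $w$, we have $\hat w\bullet1=1$, so Lemma 3 gives
$$\hat w\bullet\iota(u_1\cdots u_r)=\big(w(u_1)\star\cdots\star w(u_r)\star\hat w\big)\bullet1=\iota\big(w(u_1)\cdots w(u_r)\big).$$
Thus $\rho(\hat w)=w$.

The span of $U$ and the elements $\hat w$ is graded, by (4), and it generates $A$. By Lemma 1(a) it also generates $A_\star$. So the image of $\rho$ is generated by $U$ and the generators $w$ of $W$, and therefore equals $F\rtimes W$. Take $\Phi=\rho^{-1}$. ∎

**Proof of the Theorem.** Fix $i\ne j$. Put $\delta=1$ if $i<j$, and $\delta=-1$ if $i>j$. Then
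$$\chi(e_i,e_j)=\delta,\qquad\chi(e_j,e_i)=-\delta,\qquad\chi(e_i,e_i)=1,\qquad\Phi(\sigma_{ij}^{(\epsilon)})=s_{ij}^{(-\delta\epsilon)},$$
where the last formula follows from (2) when $i>j$. Reindexing by $\epsilon\mapsto-\delta\epsilon$ gives
$$\Phi\Big(\sum_\epsilon\epsilon\,\sigma_{ij}^{(\epsilon)}\Big)=-\delta\sum_\epsilon\epsilon\,s_{ij}^{(\epsilon)},
\qquad
\Phi\Big(\sum_\epsilon\sigma_{ij}^{(\epsilon)}\Big)=\sum_\epsilon s_{ij}^{(\epsilon)}.$$
For $u\in\{x_i,y_i\}$ and $v\in\{x_j,y_j\}$ we also have
$$\Phi(uv+vu)=\delta\,(uv-vu),\qquad\Phi(y_ix_i-x_iy_i)=y_ix_i-x_iy_i.$$
Since $\underline c=-c$, it follows that
$$\Phi(\mathrm{B1})=\delta\cdot(\mathrm{R1}),\qquad\Phi(\mathrm{B2})=\delta\cdot(\mathrm{R2}),\qquad\Phi(\mathrm{B3})=(\mathrm{R3}).$$

So $\Phi$ maps the defining ideal of $\underline H_{\underline c}$ onto the ideal of $A_\star$ generated by (R1)–(R3). These elements are homogeneous. By Lemma 1(a), the ideal they generate in $A_\star$ is the defining ideal $I$ of $H_c$. Hence $\Phi$ induces an isomorphism
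$$\underline H_{\underline c}\;\xrightarrow{\ \sim\ }\;A_\star/I=(H_c)_\star$$
with the stated values on generators. ∎

The proof is unchanged if the constant $1$ in (R3) and (B3) is replaced by any scalar, including $0$.

## 4. Two consequences

The proof in [1] yields the braided PBW theorem of [2] as a by-product. Ours does too. For $a,b\in\mathbb Z_{\ge0}^n$, write $x^a=x_1^{a_1}\cdots x_n^{a_n}$ and $y^b=y_1^{b_1}\cdots y_n^{b_n}$. The rational PBW theorem [6, Theorem 1.3] states that the elements $x^agy^b$, $g\in G$, form a basis of $H_c$. We use it only in the next corollary.

**Corollary 5.** *The elements $x^awy^b$, $w\in W$, form a basis of $\underline H_{-c}$.*

*Proof.* By Lemma 1(a), the $\hat w$ generate $\mathbb CG$ under $\star$. So $\Phi$ maps $\mathbb CW$ bijectively onto $\mathbb CG$. Choose a basis $(z_l)$ of $\mathbb CW$ such that each $\Phi(z_l)$ is homogeneous. The elements $\phi(x^az_ly^b)=\pm x^a\Phi(z_l)y^b$ form a basis of $H_c$. Hence the $x^az_ly^b$ form a basis of $\underline H_{-c}$, and a change of basis in $\mathbb CW$ finishes the proof. ∎

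The next equivalence is stated in the abstract of [1]. Theorem 6.2 there proves one implication, for $m/p$ even. The following argument gives both implications for every $p$.

**Corollary 6.** *$H_c$ has a nonzero finite-dimensional module if and only if $\underline H_{-c}$ does.*

*Proof.* An algebra has such a module exactly when it has a proper two-sided ideal of finite codimension. Let $J$ be such an ideal in one of $H_c$ and $(H_c)_\star$. The finite group $T$ acts by automorphisms of both products. So $\bigcap_{\gamma\in T}\gamma(J)$ is a proper graded ideal of finite codimension. By Lemma 1(a), it is an ideal for the other product as well. Now apply the Theorem. ∎

## References

Numbering in [1] and [2] refers to the arXiv versions.

[1] Y. Bazlov, A. Berenstein, E. Jones-Healey and A. McGaw, *Twists of rational Cherednik algebras*, Q. J. Math. 74, no. 2, 511–528; arXiv:2205.11971 (2022).

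[2] Y. Bazlov and A. Berenstein, *Noncommutative Dunkl operators and braided Cherednik algebras*, Selecta Math. 14 (2009); arXiv:0806.0867.

[3] Y. Bazlov and A. Berenstein, *Mystic reflection groups*, SIGMA 10 (2014), 040.

[4] Y. Bazlov and E. Jones-Healey, *Twists of representations of complex reflection groups and rational Cherednik algebras*, arXiv:2501.06673 (2025).

[5] A. Davies, *Cocycle twists of algebras*, Comm. Algebra 45 (2017), 1347–1363.

[6] P. Etingof and V. Ginzburg, *Symplectic reflection algebras, Calogero–Moser space, and deformed Harish-Chandra homomorphism*, Invent. Math. 147 (2002), 243–348.

[7] A. Giaquinto and J. J. Zhang, *Bialgebra actions, twists, and universal deformation formulas*, J. Pure Appl. Algebra 128 (1998), 133–151.

[8] E. Kirkman, J. Kuzmanovich and J. J. Zhang, *Shephard–Todd–Chevalley theorem for skew polynomial rings*, Algebr. Represent. Theory 13 (2010); arXiv:0806.3210.
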